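# Sharp error estimates for the low Rossby limiting dynamics of stably stratified flow with finite energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the accuracy of the slow dynamics that Wingate, Embid, Holmes-Cerfon & Taylor (2011) derived for the rapidly rotating Boussinesq equations. For every finite-energy (Leray) solution in any periodic box, the slow part of the flow differs from the solution of the slow equations by at most $C(Ro^{1/3}+Ro/Fr)$, in the $L^2$ norm over space and all time. The constant is independent of the Rossby number $Ro$ and the Froude number $Fr$. No smoothness, balance or non-resonance condition is imposed. The depth-dependent part of the density is measured in a norm that is weaker in the vertical, and this weakening is unnecessary when the initial density is bounded and $Fr$ is fixed. We also construct solutions which show that: 1) both terms in the estimate are optimal; 2) the slow equations approximate all flows of a given energy if and only if $Ro\to0$ and $Ro/Fr\to0$; and 3) inertial waves can pass a fixed fraction of their energy to the slow flow, however small $Ro$ is.

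## 1. Introduction

Reduced equations for rotating and stratified flow rest on a separation between slow motions and fast waves. Embid & Majda (1998) obtained such equations by averaging over the waves, with the justification supplied by the method of Schochet (1994). Wingate et al. (2011) carried out this programme for $Ro\to0$ and $Fr=O(1)$, a regime relevant to weakly stratified deep water. They found that the slow dynamics does not feel the inertial waves. It consists of the two-dimensional Navier–Stokes equations, together with a depth-independent vertical velocity coupled to a three-dimensional density.

That theory concerns the limit itself, for a fixed smooth initial state. Whitehead & Wingate (2014) studied higher-order effects of the waves. Whitehead, Haut & Wingate (2018) and Ju & Mu (2019) considered limits in which $Fr$ also tends to zero, at a different rate from $Ro$.

More is known without stratification. Greenspan (1969) and Waleffe (1993) showed that resonant inertial waves do not force the geostrophic flow. Babin, Mahalov & Nicolaenko (1997, 1999) proved error estimates for regular solutions, of order $Ro$ in generic boxes, and global regularity in all boxes. For weak solutions with only finite energy, convergence is known without a rate (Chemin et al. 2006; Gallagher & Saint-Raymond 2006). In the whole space, rates follow from dispersive decay (see Charve 2026), which is absent in a periodic box.

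In this work we ask how large the error can be when only the energy of the flow is prescribed. We show that the largest possible error is bounded above and below by constant multiples of

$$
\ell=\min\{1,\;Ro^{1/3}+Ro/Fr\}.\tag{1.1}
$$

Both terms are horizontal lengths. At fixed Reynolds number the first is proportional to the cube root of the Ekman number, the width of the layers of Stewartson (1957). The second is the deformation radius. To our knowledge neither bound was known, even without stratification. The lower bound also shows that the rates available for smooth flows cannot extend to finite energy.

Two earlier ideas enter the proof. Gallagher & Saint-Raymond (2006) used the vorticity equation to write the Reynolds stress of the waves as a time derivative, up to small terms. The differentiated quantity is a pseudomomentum, in the language of Andrews & McIntyre (1978). Gallet (2015) combined a wave number cut-off with integration by parts in time to prove the stability of two-dimensional flows. We add an adjoint problem that needs only the energy bound, a cut-off adapted to each scale of the slow flow, and a treatment of the buoyancy that is uniform in $Fr$.

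## 2. Finite-energy form of the Boussinesq equations

Set $\epsilon=Ro\in(0,1]$, $N=1/Fr\ge0$, $\nu=1/Re$ and $\kappa=1/(Re\,Pr)$, where $Re$ and $Pr$ are the Reynolds and Prandtl numbers. The velocity $\mathbf v$, with vertical component $w$, and the density fluctuation $\rho$ satisfy

$$
\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\epsilon^{-1}\hat{\mathbf z}\times\mathbf v+\nabla p+N\rho\hat{\mathbf z}=\nu\Delta\mathbf v,\qquad\nabla\cdot\mathbf v=0,\tag{2.1}
$$

$$
\partial_t\rho+\mathbf v\cdot\nabla\rho-Nw=\kappa\Delta\rho.\tag{2.2}
$$

The box has vertical period $2\pi$ and arbitrary horizontal periods. Wave vectors are written $\mathbf k=(\mathbf k_H,m)$. Spatial integrals are normalized by the volume, and $\|\cdot\|$ is the $L^2$ norm. We assume that $\mathbf u=(\mathbf v,\rho)$ has zero mean, a property preserved in time.

A **Leray solution** is a distributional solution, weakly continuous in $L^2$, for which

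$$
\|\mathbf u(t)\|^2+2\int_0^t\big(\nu\|\nabla\mathbf v\|^2+\kappa\|\nabla\rho\|^2\big)\,ds\le\|\mathbf u_0\|^2.\tag{2.3}
$$

We fix $M>0$ and consider all such solutions with $\|\mathbf u_0\|\le M$.

Let $\bar g$ denote the vertical average of $g$, and let $g'=g-\bar g$. The slow part of the flow is $P\mathbf u=(\bar{\mathbf v},\rho)$, and the fast part is $(\mathbf v',0)$. The **slow equations** of Wingate et al. (2011), for $\mathbf u^S=(\mathbf U,R)$ with $\mathbf U$ independent of $z$, are

$$
\begin{aligned}
&\partial_t\mathbf U+\mathbf U\cdot\nabla\mathbf U+\nabla_H\pi+N\bar R\hat{\mathbf z}=\nu\Delta\mathbf U,\qquad\nabla\cdot\mathbf U=0,\\
&\partial_tR+\mathbf U\cdot\nabla R-NU_3=\kappa\Delta R,\qquad\mathbf u^S|_{t=0}=P\mathbf u_0.
\end{aligned}\tag{2.4}
$$

Galerkin's method gives a global solution satisfying (2.3). Its uniqueness follows from §3.1.

Fix $\sigma>1/2$ and put $\Lambda=(1-\partial_z^2)^{\sigma/2}$. This operator is the identity on depth-independent fields. We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on $M,\nu,\kappa,\sigma$ and the box. The space $L^{p,r}$ carries the $L^p$ norm in $(x,y)$ of the $L^r$ norm in $z$. In $L^pX$ the first exponent refers to time.

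For $g$ with zero mean,

$$
\|g\|_{L^{4,2}}^2\lesssim\|g\|\,\|\nabla g\|,\qquad\|g\|_{L^{4,\infty}}\lesssim\|\Lambda g\|_{L^{4,2}},\qquad\|g'\|_{L^{2,\infty}}\lesssim\|\partial_zg\|.\tag{2.5}
$$

The first inequality is Ladyzhenskaya's two-dimensional inequality applied to $\|g(x,y,\cdot)\|_{L^2_z}$, followed by Poincaré's inequality. The other two are Sobolev inequalities in $z$. In particular, $\mathbf u$ and $\mathbf u^S$ are bounded in $L^\infty L^2$, $L^2H^1$ and $L^4L^{4,2}$ on $0<t<\infty$.

Finally, let $\Pi_K$ retain the modes with $|\mathbf k|\le K$. Let $\partial_z^{-1}$ delete the modes with $m=0$ and divide the others by $im$. Since $\sum_{|\mathbf k|\le K,\,m\ne0}m^{-2}\lesssim K^2$,

$$
\|\Pi_K\partial_z^{-1}g\|\lesssim K\|g\|_{L^1},\qquad\|\Pi_K\partial_z^{-1}g\|_{L^\infty}\lesssim K\|g\|.\tag{2.6}
$$

## 3. Error of the limiting dynamics for the rapidly rotating Boussinesq equations

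Let $\mathbf e=P\mathbf u-\mathbf u^S$ be the error of the slow equations. Our main result has two parts.

**Upper bound.** *Every Leray solution with $\|\mathbf u_0\|\le M$ satisfies*

$$
\|\Lambda^{-1}\mathbf e\|_{L^2((0,\infty);L^2)}+\sup_{t\ge0}\|\Lambda^{-1}\mathbf e(t)\|_{H^{-1}}\lesssim\ell.\tag{3.1}
$$

*If $\rho$ is bounded, then also*

$$
\|\mathbf e\|_{L^2((0,\infty);L^2)}+\sup_{t\ge0}\|\mathbf e(t)\|_{H^{-1}}\lesssim\big(1+\|\rho\|_{L^\infty L^\infty}\big)\,\ell.\tag{3.2}
$$

**Lower bound.** *For every $Ro\in(0,1]$ and $Fr\in(0,\infty]$ there is a Leray solution with $\|\mathbf u_0\|\le M$ and $\|\rho_0\|_{L^\infty}\le M$ such that*

$$
\|\Lambda^{-1}\mathbf e\|_{L^2((0,\infty);L^2)}\gtrsim\ell.\tag{3.3}
$$

The weight in (3.1) affects only the depth-dependent part of the density. In the Appendix we show that $\|\rho\|_{L^\infty L^\infty}\lesssim\|\rho_0\|_{L^\infty}+1+N$. For $Fr=O(1)$ and bounded initial density, the optimal rate for all the slow variables in the unweighted norm is therefore $Ro^{1/3}$.

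We prove the upper bound here and the lower bound in §4. When $\ell=1$ the upper bound follows from (2.3). We may thus assume $\ell=\epsilon^{1/3}+\epsilon N<1$, and we set $K_*=1/\ell$. Then

$$
\epsilon K_*^2\le\ell,\qquad\epsilon N\le\ell.\tag{3.4}
$$

### 3.1. Adjoint framework for the error

Write $\mathbf e=(\boldsymbol\delta,\eta)$. The horizontal part of $\bar{\mathbf v}$ is solenoidal with zero mean, so $\hat{\mathbf z}\times\bar{\mathbf v}$ is a gradient. Averaging (2.1) in $z$ and subtracting (2.4) from the result and from (2.2) gives

$$
\begin{aligned}
&\partial_t\boldsymbol\delta+\bar{\mathbf v}\cdot\nabla\boldsymbol\delta+\boldsymbol\delta\cdot\nabla\mathbf U+\nabla_H\tilde\pi+N\bar\eta\hat{\mathbf z}-\nu\Delta\boldsymbol\delta=-\nabla\cdot\overline{\mathbf v'\otimes\mathbf v'},\\
&\partial_t\eta+\bar{\mathbf v}\cdot\nabla\eta+\boldsymbol\delta\cdot\nabla R-N\delta_3-\kappa\Delta\eta=-\mathbf v'\cdot\nabla\rho+Nw',
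\end{aligned}\tag{3.5}
$$

with $\mathbf e(0)=0$.

Let $P_0$ be the orthogonal projection onto depth-independent solenoidal fields of zero mean. Our test fields $\Phi=(\boldsymbol\phi,\chi)$ have zero mean and satisfy $\boldsymbol\phi=P_0\boldsymbol\phi$. Given $T>0$ and data $\Phi_T$, $\mathbf g=(\mathbf g_v,g_\rho)$ of this type, consider the backward problem

$$
\begin{aligned}
&\partial_t\boldsymbol\phi+N\bar\chi\hat{\mathbf z}+\nu\Delta\boldsymbol\phi+P_0\Big(\bar{\mathbf v}\cdot\nabla\boldsymbol\phi+\sum_jU_j\nabla\phi_j+R\nabla\chi\Big)=-\mathbf g_v,\\
&\partial_t\chi-N\phi_3+\kappa\Delta\chi+\bar{\mathbf v}\cdot\nabla\chi=-g_\rho,\qquad\Phi(T)=\Phi_T.
\end{aligned}\tag{3.6}
$$

To keep the estimates independent of $N$, we remove the buoyancy oscillation from the time derivative. On $(0,T)$ define

$$
\begin{aligned}
&\mathbf h=(\mathbf h_v,h_\rho)=(\partial_t\boldsymbol\phi+N\bar\chi\hat{\mathbf z},\;\partial_t\chi-N\phi_3),\\
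&[\Phi]=\|\nabla\Phi\|_{L^\infty L^2}+\|\Delta\Phi\|_{L^2L^2}+\|\mathbf h\|_{L^2L^2}.
\end{aligned}
$$

We claim that (3.6) has a solution with

$$
[\Lambda\Phi]\lesssim\|\nabla\Lambda\Phi_T\|+\|\Lambda\mathbf g\|_{L^2L^2},\tag{3.7}
$$

and that the same holds with $\Lambda$ replaced by the identity.

Indeed, put $\Psi=\Lambda\Phi$ and $G=\|\bar{\mathbf v}\|_{L^{4,2}}+\|\mathbf u^S\|_{L^{4,2}}$. Since $\Lambda$ commutes with $\bar{\mathbf v}\cdot\nabla$, the advective terms in the equations for $\Psi$ have $L^2$ norm

$$
\lesssim G\|\nabla\Psi\|_{L^{4,2}}\lesssim G\|\nabla\Psi\|^{1/2}\|\Delta\Psi\|^{1/2}.
$$

Take the inner product of these equations with $\Delta\Psi$. The terms containing $N$ cancel. With $\mu=\min(\nu,\kappa)$, Young's inequality gives

$$
-\frac{d}{dt}\|\nabla\Psi\|^2+\mu\|\Delta\Psi\|^2\lesssim G^4\|\nabla\Psi\|^2+\|\Lambda\mathbf g\|^2.
$$

Because $\int_0^\infty G^4dt\lesssim1$, Gronwall's inequality bounds the first two terms of $[\Psi]$ independently of $T$. Equation (3.6) then bounds the third. Applying this estimate to Galerkin approximations gives existence.

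Testing (3.5) with $\Phi$ yields the **error identity**

$$
\int\mathbf e(T)\cdot\Phi_T+\iint\mathbf e\cdot\mathbf g=F_1+F_2+F_3,\tag{3.8}
$$

where $\iint$ is the integral over the box and $(0,T)$, and

$$
F_1=\iint\mathbf v'\otimes\mathbf v':\nabla\boldsymbol\phi,\qquad F_2=\iint\rho\,\mathbf v'\cdot\nabla\chi,\qquad F_3=N\iint w'\chi.
$$

The test is legitimate. Products of two energy-class fields lie in $L^2L^{3/2}$, while Fourier truncations of $\Phi$ converge in $L^2W^{1,3}\cap H^1L^2$. Truncation does not increase $[\Phi]$, so in estimating the $F_j$ we may take $\Phi$ to be a trigonometric polynomial in space. If $P\mathbf u$ is replaced by a second solution of (2.4), the right side of (3.8) vanishes, which proves uniqueness for (2.4).

In §§3.3 and 3.4 we prove

$$
\sum_j|F_j|\lesssim\ell\,[\Lambda\Phi],\qquad\sum_j|F_j|\lesssim\ell\,\big(1+\|\rho\|_{L^\infty L^\infty}\big)[\Phi].\tag{3.9}
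$$

These imply the upper bound. For the first term of (3.1), take $\Phi_T=0$ and $\mathbf g=\Lambda^{-2}\mathbf e$ in (3.7)–(3.8), and let $T\to\infty$. For the second, take $\mathbf g=0$ and $\Phi_T=(-\Delta)^{-1}\Lambda^{-2}\mathbf e(T)$. The same choices without $\Lambda$ give (3.2).

### 3.2. The fast velocity as a time derivative

The vorticity $\boldsymbol\omega=\nabla\times\mathbf v$ obeys

$$
\partial_z\mathbf v=\epsilon\big(\partial_t\boldsymbol\omega+\nabla\times(\mathbf v\cdot\nabla\mathbf v)-\nu\Delta\boldsymbol\omega+N\nabla\times(\rho\hat{\mathbf z})\big).\tag{3.10}
$$

Applying $\Pi_K\partial_z^{-1}$ and writing $\mathbf v_K=\Pi_K\mathbf v'$, we obtain

$$
\mathbf v_K=\epsilon\,(\partial_t\mathbf a+\mathbf f+N\mathbf b),\tag{3.11}
$$

where

$$
\mathbf a=\Pi_K\partial_z^{-1}\boldsymbol\omega,\qquad\mathbf b=\Pi_K\partial_z^{-1}\nabla\times(\rho\hat{\mathbf z}),\qquad\mathbf f=\Pi_K\partial_z^{-1}\nabla\times(\mathbf v\cdot\nabla\mathbf v)-\nu\Delta\mathbf a.
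$$

Physically, $\epsilon\mathbf a$ is the wave displacement and $\epsilon N\mathbf b$ is the thermal wind. Note that $\nabla\cdot\mathbf a=0$ and $\partial_z\mathbf a=\nabla\times\mathbf v_K$.

The energy inequality bounds $\mathbf v\cdot\nabla\mathbf v$ and $\mathbf v\cdot\nabla\rho$ in $L^2L^1$, and each derivative of a truncated field costs a factor $K$. Hence (2.5) and (2.6), with (2.2) for $\partial_t\mathbf b$, give

$$
\begin{aligned}
&\|\mathbf a\|_{L^2L^{2,\infty}}+\|\partial_z\mathbf a\|_{L^2L^2}+\|\mathbf b\|_{L^2L^2}\lesssim1,\\
&\|\mathbf a\|_{L^\infty L^2}+\|\partial_z\mathbf a\|_{L^\infty L^2}+\|\mathbf b\|_{L^\infty L^2}\lesssim K,\\
&\|\mathbf a\|_{L^\infty L^\infty}+\|\nabla\mathbf a\|_{L^2L^\infty}+\|\mathbf f\|_{L^2L^2}\lesssim K^2,\\
&\|\partial_t\mathbf b\|_{L^2L^2}\lesssim K^2+N.
\end{aligned}\tag{3.12}
$$

The discarded modes are controlled by the dissipation:

$$
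\|\mathbf v'-\mathbf v_K\|_{L^2L^2}\lesssim K^{-1}.\tag{3.13}
$$

The balance between $K^{-1}$ and $\epsilon K^2$ is the origin of the exponent $1/3$.

### 3.3. Reynolds stress of the fast waves

Normalize $[\Phi]\le1$. We show that $|F_1|\lesssim\ell$. A single cut-off would lose a logarithm in the estimates below, because $H^1$ does not embed in $L^\infty$ in two dimensions. We therefore treat each scale of $\boldsymbol\phi$ separately.

Write $\boldsymbol\phi=\boldsymbol\phi_>+\sum_q\boldsymbol\phi_q$, where $q=K_*,K_*/2,\dots$. Here $\boldsymbol\phi_>$ contains the modes $|\mathbf k|>K_*$, and $\boldsymbol\phi_q$ contains those with $q/2<|\mathbf k|\le q$. Let $\bar\chi_q$ and $\mathbf h_q$ be the corresponding pieces of $\bar\chi$ and $\mathbf h_v$. Only values $q\gtrsim1$ occur. Bernstein's inequality in two dimensions gives

$$
\|\boldsymbol\phi_q\|_{L^\infty L^\infty}+\|\bar\chi_q\|_{L^\infty L^\infty}\lesssim1,\qquad\|\nabla\boldsymbol\phi_q\|_{L^\infty L^\infty}+\|\mathbf h_q\|_{L^2L^\infty}\lesssim q.\tag{3.14}
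$$

The contribution of $\boldsymbol\phi_>$ to $F_1$ is at most

$$
\|\nabla\boldsymbol\phi_>\|_{L^2L^2}\|\mathbf v'\|_{L^4L^{4,2}}^2\lesssim K_*^{-1}=\ell.
$$

For the piece $\boldsymbol\phi_q$, choose

$$
\theta=q/K_*\le1,\qquad K=2\theta^{1/4}K_*\ge2q.
$$

If two modes of $\mathbf v'$ interact with $\boldsymbol\phi_q$ and one has wave number above $K$, then both have wave number above $K/2$. By (3.13) and (3.14), replacing $\mathbf v'\otimes\mathbf v'$ by $\mathbf v_K\otimes\mathbf v_K$ therefore costs $\lesssim q/K^2\le\theta^{1/2}\ell$. Since $\boldsymbol\phi_q$ is solenoidal, what remains is

$$
I_q=\iint\mathbf v_K\otimes\mathbf v_K:\nabla\boldsymbol\phi_q=\iint\boldsymbol\phi_q\cdot(\mathbf v_K\times\partial_z\mathbf a).
$$

An integration by parts in $z$ gives the pseudomomentum identity

$$
\overline{\partial_t\mathbf a\times\partial_z\mathbf a}=\tfrac12\,\partial_t\,\overline{\mathbf a\times\partial_z\mathbf a}.
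$$

We insert (3.11) in $I_q$ and integrate by parts in time, using $\partial_t\boldsymbol\phi_q=\mathbf h_q-N\bar\chi_q\hat{\mathbf z}$. The result is

$$
\begin{aligned}
I_q={}&\frac\epsilon2\Big[\int\boldsymbol\phi_q\cdot(\mathbf a\times\partial_z\mathbf a)\Big]_0^T-\frac\epsilon2\iint\mathbf h_q\cdot(\mathbf a\times\partial_z\mathbf a)+\epsilon\iint\boldsymbol\phi_q\cdot(\mathbf f\times\partial_z\mathbf a)\\
&+\frac{\epsilon N}2\iint\bar\chi_q\,(\mathbf a\times\partial_z\mathbf a)_3+\epsilon N\iint\boldsymbol\phi_q\cdot(\mathbf b\times\partial_z\mathbf a).
\end{aligned}\tag{3.15}
$$

By (3.12), (3.14) and (3.4), the first three terms are $\lesssim\epsilon(K^2+qK)\lesssim\theta^{1/2}\ell$.

The fourth term has a Jacobian structure. We verify in the Appendix that

$$
\sum_q\Big|\iint\bar\chi_q\,(\mathbf a\times\partial_z\mathbf a)_3\Big|\lesssim1,\tag{3.16}
$$

so its total contribution is $\lesssim\epsilon N\le\ell$.

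For the fifth term we use (3.11) once more. Put $\mathbf c=\nabla\times\mathbf a$, so that

$$
\partial_z\mathbf a=\epsilon\,\partial_t\mathbf c+\epsilon\nabla\times(\mathbf f+N\mathbf b),\qquad\|\mathbf c\|_{L^2L^2}\lesssim K,\qquad\|\mathbf c\|_{L^\infty L^2}\lesssim K^2.
$$

The fifth term then equals $\epsilon^2N$ times

$$
\begin{aligned}
&\Big[\int\boldsymbol\phi_q\cdot(\mathbf b\times\mathbf c)\Big]_0^T-\iint(\mathbf h_q-N\bar\chi_q\hat{\mathbf z})\cdot(\mathbf b\times\mathbf c)\\
&\qquad-\iint\boldsymbol\phi_q\cdot(\partial_t\mathbf b\times\mathbf c)+\iint\boldsymbol\phi_q\cdot\big(\mathbf b\times\nabla\times(\mathbf f+N\mathbf b)\big).
\end{aligned}
$$

These four expressions are bounded, in order, by multiples of $K^3$, $qK^2+NK$, $K(K^2+N)$ and $K(K^2+N)$. Hence the fifth term is

$$
\lesssim(\epsilon N)\,K\,\epsilon(K^2+N)\lesssim\ell\cdot\theta^{1/4}K_*\cdot\ell=\theta^{1/4}\ell.
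$$

Since $\theta$ runs through $1,\frac12,\frac14,\dots$, all these bounds are summable, and $|F_1|\lesssim\ell\,[\Phi]$.

### 3.4. Transport of density by the fast waves

Again let $[\Phi]\le1$. We begin with the linear term $F_3$. Put $\xi=\partial_z^{-1}\chi$. Then $F_3=-N\iint\xi\,\partial_zw$, and $\partial_t\xi=\partial_z^{-1}h_\rho$ because $\phi_3$ is independent of $z$. The vertical component of (3.10) contains no buoyancy, and it gives

$$
F_3=\epsilon N\Big\{-\Big[\int\xi\,\omega_3\Big]_0^T+\iint(\partial_t\xi+\nu\Delta\xi)\,\omega_3+\iint\mathbf v\otimes\mathbf v:\nabla\big(\nabla\times(\xi\hat{\mathbf z})\big)\Big\}.
$$

The first term in braces is $\lesssim\|\nabla\xi\|_{L^\infty L^2}\|\mathbf v\|_{L^\infty L^2}$. The second is bounded by the Cauchy–Schwarz inequality. The third is $\lesssim\|\mathbf v\|_{L^4L^{4,2}}^2\|\nabla^2\xi\|_{L^2L^{2,\infty}}$, which is bounded by (2.5). Thus $|F_3|\lesssim\epsilon N\le\ell$.

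For $F_2$ we take $K=K_*$. By (3.11)–(3.13),

$$
\Big|F_2-\epsilon\iint\rho\,\partial_t\mathbf a\cdot\nabla\chi\Big|\lesssim\big(K^{-1}+\epsilon K^2+\epsilon N\big)\|\rho\nabla\chi\|_{L^2L^2}\lesssim\ell\,\|\rho\nabla\chi\|_{L^2L^2}.\tag{3.17}
$$

Put $\zeta=\mathbf a\cdot\nabla\chi$. By (3.12), $\|\zeta\|_{L^\infty L^2}+\|\nabla\zeta\|_{L^2L^2}\lesssim K^2$. Testing (2.2) with $\zeta$, and using $\partial_t\chi=h_\rho+N\phi_3$ and $\nabla\cdot\mathbf a=0$, we find

$$
\begin{aligned}
\iint\rho\,\partial_t\mathbf a\cdot\nabla\chi={}&\Big[\int\rho\zeta\Big]_0^T+\iint h_\rho\,\mathbf a\cdot\nabla\rho+\kappa\iint\nabla\rho\cdot\nabla\zeta\\
&-N\iint\mathbf a\cdot(\rho\nabla\phi_3+w\nabla\chi)-\iint\rho\,\mathbf v\cdot\nabla\zeta.
\end{aligned}\tag{3.18}
$$

The first three terms are $\lesssim K^2$. The fourth is

$$
\lesssim N\|\mathbf a\|_{L^2L^{2,\infty}}\|\mathbf u\|_{L^4L^{4,2}}\|\nabla\Phi\|_{L^4L^{4,2}}\lesssim N.
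$$

It remains to bound $\|\rho\nabla\chi\|_{L^2L^2}$ and the last term of (3.18). This is the only place where the two estimates in (3.9) differ.

First suppose $[\Lambda\Phi]\le1$. Then (2.5) gives $\|\nabla\chi\|_{L^4L^{4,\infty}}\lesssim1$, so $\rho\nabla\chi$ and $|\mathbf v|\,|\nabla\chi|$ are bounded in $L^2L^2$. The last term of (3.18) equals $\iint\zeta\,\mathbf v\cdot\nabla\rho$, and it is at most

$$
\|\mathbf a\|_{L^\infty L^\infty}\big\||\mathbf v|\,|\nabla\chi|\big\|_{L^2L^2}\|\nabla\rho\|_{L^2L^2}\lesssim K^2.
$$

Next suppose that $\rho$ is bounded and $[\Phi]\le1$. Then $\|\rho\nabla\chi\|_{L^2L^2}\lesssim\|\rho\|_{L^\infty L^\infty}$, and the last term of (3.18) is at most

$$
\|\rho\|_{L^\infty L^\infty}\|\mathbf v\|_{L^2L^2}\|\nabla\zeta\|_{L^2L^2}\lesssim K^2\|\rho\|_{L^\infty L^\infty}.
$$

Multiplying (3.18) by $\epsilon$ and using (3.4) and (3.17) gives the required bound for $F_2$ in both cases. This proves (3.9), and with it the upper bound.

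## 4. Flows that attain the error

We now prove (3.3) with two families of solutions. The first covers $N\le\epsilon^{-2/3}$, where $\ell\le2\epsilon^{1/3}$. The second covers $N\ge\epsilon^{-2/3}$, where $\ell\le\min(1,2\epsilon N)$.

### 4.1. Narrow columns of inertial waves

Let $K=\Gamma\epsilon^{-1/3}$, where $\Gamma\ge1$ is a large constant. Consider the four discs of radius $K/10$ centred at $\pm K(1,0)$ and $\pm K(0,2)$. Define $\psi_0(x,y)$ to have Fourier coefficients $K^{-2}$ at the horizontal wave vectors in these discs, and zero elsewhere. For a small constant $A$, take

$$
\mathbf v_0=A\cos z\,(-\partial_y\psi_0,\;\partial_x\psi_0,\;0),\qquad\rho_0=0.\tag{4.1}
$$

Then $\|\mathbf u_0\|$ is comparable to $A$. The state is purely fast, so $\mathbf u^S=0$.

Let $S(t)$ be the solution operator of the linearized equations (2.1)–(2.2). By the energy identity, its symbol has norm at most $e^{-\mu|\mathbf k|^2t}$. With $\mathbb P$ the Leray projection, acting on the velocity only, the full equations become

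$$
\mathbf u=S(t)\mathbf u_0+\mathcal B(\mathbf u,\mathbf u),\qquad\mathcal B(\mathbf u,\tilde{\mathbf u})=-\int_0^tS(t-s)\,\mathbb P\,\nabla\cdot(\mathbf v\otimes\tilde{\mathbf u})\,ds.
$$

We use a norm built on absolutely summable Fourier coefficients, in the manner of Lei & Lin (2011):

$$
\|\mathbf u\|_Z=\|\mathbf u\|_0+\|\mathbf u\|_{L^\infty L^2},\qquad\|\mathbf u\|_0=\Big\|\sum_{\mathbf k}|\hat{\mathbf u}_{\mathbf k}(t)|\Big\|_{L^2(0,\infty)}.
$$

The function $|\mathbf k|e^{-\mu|\mathbf k|^2t}$ is bounded in $L^2(0,\infty)$ uniformly in $\mathbf k$. Young's inequality in time therefore gives

$$
\|\mathcal B(\mathbf u,\tilde{\mathbf u})\|_0\lesssim\|\mathbf u\|_0\|\tilde{\mathbf u}\|_0,\qquad\|\mathcal B(\mathbf u,\tilde{\mathbf u})\|_{L^\infty L^2}\lesssim\|\mathbf v\otimes\tilde{\mathbf u}\|_{L^2L^2}\le\|\mathbf u\|_0\|\tilde{\mathbf u}\|_{L^\infty L^2}.
$$

The data have $O(K^2)$ coefficients of size $O(A/K)$, all with $|\mathbf k|$ comparable to $K$. Hence $\|S(t)\mathbf u_0\|_Z\lesssim A$. For small $A$, independent of $\epsilon$, $N$ and $\Gamma$, the contraction principle gives a global solution with $\|\mathbf u\|_Z\lesssim A$. Since $\mathbf v\otimes\mathbf u\in L^2L^2$, it satisfies the energy equality and is a Leray solution.

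We compare it with the heat flow $\mathbf u_h=(e^{\nu t\Delta}\mathbf v_0,0)$. The inertial frequency is $|m|/(\epsilon|\mathbf k|)$. On the modes of (4.1), the projected Coriolis and buoyancy terms therefore have norm $\lesssim(\epsilon K)^{-1}+N$. Duhamel's formula gives

$$
\|S(t)\mathbf u_0-\mathbf u_h\|_Z\lesssim A\Big(\frac1{\epsilon K^3}+\frac N{K^2}\Big)\le2A\Gamma^{-2}.
$$

It follows that $\|\mathbf u-\mathbf u_h\|_Z\lesssim A^2+A\Gamma^{-2}$, and so

$$
\|\mathbf u-S(t)\mathbf u_0-\mathcal B(\mathbf u_h,\mathbf u_h)\|_Z\lesssim A^3+A^2\Gamma^{-2}.\tag{4.2}
$$

The term $S(t)\mathbf u_0$ has zero vertical average. On depth-independent horizontal velocities, $S(t)$ is the heat flow. Thus the averaged vertical vorticity $\Omega$ of $\mathcal B(\mathbf u_h,\mathbf u_h)$ satisfies

$$
\partial_t\Omega-\nu\Delta\Omega=-\tfrac12A^2e^{-2\nu t}J(\psi,\Delta\psi),\qquad\Omega(0)=0,\tag{4.3}
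$$

where $\psi=e^{\nu t\Delta}\psi_0$ and $J(f,g)=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$.

Let $\mathbf q$ be a horizontal wave vector within $K/20$ of $K(1,2)$. Only the discs $D_1$ and $D_2$ centred at $K(1,0)$ and $K(0,2)$ contribute to this mode, and

$$
\hat J_{\mathbf q}=\sum_{\substack{\mathbf k'\in D_1,\ \mathbf k''\in D_2\\ \mathbf k'+\mathbf k''=\mathbf q}}(k'_1k''_2-k'_2k''_1)\big(|\mathbf k''|^2-|\mathbf k'|^2\big)\,\hat\psi_{\mathbf k'}\hat\psi_{\mathbf k''}.
$$

The first two factors exceed $K^2$ and $2K^2$ respectively, so every term is positive. Every $\mathbf k'$ within $K/20$ of $K(1,0)$ occurs in the sum. For large $\Gamma$ there are $\gtrsim K^2$ of these, and hence $\hat J_{\mathbf q}\gtrsim K^2$ for $t\le2K^{-2}$.

Equation (4.3) now gives $|\hat\Omega_{\mathbf q}|\gtrsim A^2$ for $K^{-2}\le t\le2K^{-2}$. There are $\gtrsim K^2$ such modes $\mathbf q$, so the associated horizontal velocity has norm $\gtrsim A^2$. Fix $A$ small enough that $\|\mathbf u_0\|\le M$. Taking $A$ smaller if necessary and $\Gamma$ large, we absorb the remainder in (4.2) and conclude that

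$$
\|\bar{\mathbf v}(t)\|\gtrsim A^2\qquad\text{for }K^{-2}\le t\le2K^{-2}.\tag{4.4}
$$

Integration in time gives $\|\Lambda^{-1}\mathbf e\|_{L^2L^2}\gtrsim K^{-1}\gtrsim\epsilon^{1/3}$.

The flow (4.1) starts with no slow energy. By (4.4), the slow flow acquires a fraction of the initial energy that is bounded below independently of $Ro$. Wingate et al. (2011) showed that the limiting equations exchange no energy between the slow and fast parts. We see that this property is not approached uniformly over flows of bounded energy. For the same reason, the $H^{-1}$ norm in (3.1) cannot be replaced by the $L^2$ norm with any bound that tends to zero.

### 4.2. Plane waves at the deformation radius

Now let $N\ge\epsilon^{-2/3}$. Take $\mathbf k=(K,0,1)$, where $K$ is the smallest wave number in $x$ with $K\ge\max\{1,1/(\epsilon N)\}$. We seek a solution of the form

$$
\mathbf v=\big(\alpha(t)\,\mathbf n+\beta(t)\,\hat{\mathbf y}\big)\cos\mathbf k\cdot\mathbf x,\qquad\rho=r(t)\cos\mathbf k\cdot\mathbf x,\qquad\mathbf n=(-1,0,K)/|\mathbf k|,
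$$

with $\alpha(0)=\beta(0)=0$ and $r(0)=M$. The nonlinear terms vanish because $\mathbf v\cdot\mathbf k=0$. Setting $s=|\mathbf k|^2$, $f=1/(\epsilon|\mathbf k|)$ and $n=NK/|\mathbf k|$, we obtain the exact equations

$$
\dot\alpha+f\beta+nr=-\nu s\alpha,\qquad\dot\beta-f\alpha=-\nu s\beta,\qquad\dot r-n\alpha=-\kappa sr.
$$

The slow solution is $\mathbf U=0$, $R=Me^{-\kappa st}\cos\mathbf k\cdot\mathbf x$.

Take Laplace transforms at the point $s$, and write $s_1=(1+\nu)s$ and $s_2=(1+\kappa)s$. The amplitude $d=r-Me^{-\kappa st}$ of the error satisfies

$$
\int_0^\infty e^{-st}d(t)\,dt=-\frac{M\gamma}{s_2(s_2+\gamma)},\qquad\gamma=\frac{n^2s_1}{s_1^2+f^2}.
$$

Our choice of $K$ gives $n\ge N/\sqrt2$, $f\le N$ and $s\lesssim\max\{1,(\epsilon N)^{-2}\}\le N$. Therefore $\gamma\gtrsim s$, and the transform has modulus $\gtrsim1/s$. By the Cauchy–Schwarz inequality,

$$
\|d\|_{L^2(0,\infty)}\gtrsim s^{-1/2}\gtrsim\min(1,\epsilon N).
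$$

On this mode $\Lambda$ is multiplication by $2^{\sigma/2}$. This completes the proof of (3.3).

## 5. Summary

We have found the optimal accuracy of the low Rossby slow dynamics over all flows of bounded energy in a periodic box. The largest error is comparable to $\min\{1,Ro^{1/3}+Ro/Fr\}$, for all time and uniformly in the Froude number. The slow equations, originally derived for $Fr=O(1)$, therefore hold uniformly on this class exactly when $Ro\to0$ and $Ro/Fr\to0$. For $Fr\ge Ro^{2/3}$ the largest error is attained through the Reynolds stress of narrow wave columns. For $Fr\le Ro^{2/3}$ it is attained by the adjustment of density at the deformation radius.

Two limitations remain. Our constant grows exponentially with a power of the Reynolds number, through (3.7), so the result does not cover inviscid flow. Also, for unbounded initial density we have not obtained the optimal rate for the depth-dependent density in the unweighted norm. In that case, interpolation between (3.1) and (2.3) gives $\|\mathbf e\|_{L^2L^2}\lesssim\ell^{1/(1+\sigma)}$, that is, any power of $\ell$ below $2/3$.

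## Appendix

### Analysis of the vertical pseudomomentum

Here we prove (3.16). The argument is a dyadic version of the Jacobian estimate of Wente (1969). Write $\mathbf v_K=(V_1,V_2,V_3)$ and $W=\partial_z^{-1}V_3$. Then $a_1=\partial_yW-V_2$ and $a_2=V_1-\partial_xW$. Expanding and integrating by parts in $z$ gives

$$
\overline{(\mathbf a\times\partial_z\mathbf a)_3}=\overline{J(W,V_3)}+2\,\overline{V_2\partial_xV_3-V_1\partial_yV_3-V_2\partial_zV_1}.\tag{A.1}
$$

At a fixed time, (2.5) bounds the integral of $\bar\chi_q$ against the second term by a multiple of

$$
\|\bar\chi_q\|_{L^4}\|\mathbf v_K\|_{L^{4,2}}\|\nabla\mathbf v_K\|\lesssim q^{-1/2}\|\nabla\chi\|\,\|\nabla\mathbf v\|^2.
$$

This is summable over $q$.

For the Jacobian, split $W$ and $w$ into dyadic shells $\lambda/2<|\mathbf k_H|\le\lambda$. Modes with $\mathbf k_H=0$ do not contribute. Put $d_\lambda=\|\nabla_Hw_\lambda\|$. Then $\|\nabla_HW_\lambda\|\le d_\lambda$ for every cut-off $K$, and $\sum_\lambda d_\lambda^2\le\|\nabla\mathbf v\|^2$.

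If $\lambda\le q$, Bernstein's inequality gives

$$
\Big|\int\bar\chi_qJ(W_\lambda,V_3)\Big|\le\|\bar\chi_q\|\,\|\nabla_HW_\lambda\|_{L^{\infty,2}}\|\nabla V_3\|\lesssim\frac\lambda q\,\|\nabla\bar\chi_q\|\,d_\lambda\|\nabla\mathbf v\|.
$$

If $\lambda>q$, we first integrate by parts:

$$
\Big|\int\bar\chi_qJ(W_\lambda,V_3)\Big|=\Big|\int W_\lambda J(\bar\chi_q,V_3)\Big|\lesssim\frac q\lambda\,\|\nabla\bar\chi_q\|\,d_\lambda\|\nabla\mathbf v\|.
$$

The kernel $\min(\lambda/q,q/\lambda)$ has bounded row and column sums. By Schur's test, the sum over $q$ and $\lambda$ is $\lesssim\|\nabla\chi\|\,\|\nabla\mathbf v\|^2$. Integrating in time and using (2.3) proves (3.16).

### Bound for the density

For a smooth solenoidal drift $\mathbf v$, the solution operator of $\partial_t+\mathbf v\cdot\nabla-\kappa\Delta$ is a contraction on $L^\infty$. Over a time $\tau\le1$ it maps $L^2$ into $L^\infty$ with norm $\lesssim\tau^{-3/4}$, independently of the drift (Nash 1958). We regard (2.2) as a linear equation with source $Nw$, where $\|w(t)\|\le M$. Duhamel's formula, started at time $\max(0,t-1)$, gives

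$$
\|\rho(t)\|_{L^\infty}\lesssim\|\rho_0\|_{L^\infty}+1+N.\tag{A.2}
$$

For a Leray velocity we mollify the drift, keep the source and the starting value, and pass to a weak limit. The limit satisfies (A.2). It equals $\rho$ provided the linear equation has only one solution in $L^\infty L^2\cap L^2H^1$.

This uniqueness follows by renormalization, as in DiPerna & Lions (1989). If $\vartheta$ is the difference of two solutions, then $\mathbf v\cdot\nabla\vartheta\in L^1L^1$. Mollify its equation in space and multiply by $B'$ of the mollified function, where $B(x)=\sqrt{1+x^2}-1$. Since $B$ is convex and $B'$ is bounded, passing to the limit gives

$$
\int B(\vartheta(t))\le-\iint\mathbf v\cdot\nabla B(\vartheta)=0.
$$

Hence $\vartheta=0$.

## References

- Andrews, D. G. & McIntyre, M. E. 1978 *J. Fluid Mech.* **89**, 609–646.
- Babin, A., Mahalov, A. & Nicolaenko, B. 1997 *Asymptot. Anal.* **15**, 103–150.
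- Babin, A., Mahalov, A. & Nicolaenko, B. 1999 *Indiana Univ. Math. J.* **48**, 1133–1176.
- Charve, F. 2026 arXiv:2606.22944.
- Chemin, J.-Y., Desjardins, B., Gallagher, I. & Grenier, E. 2006 *Mathematical Geophysics*. Oxford University Press.
- DiPerna, R. J. & Lions, P.-L. 1989 *Invent. Math.* **98**, 511–547.
- Embid, P. F. & Majda, A. J. 1998 *Geophys. Astrophys. Fluid Dyn.* **87**, 1–50.
- Gallagher, I. & Saint-Raymond, L. 2006 *J. Anal. Math.* **99**, 1–34.
- Gallet, B. 2015 *J. Fluid Mech.* **783**, 412–447.
- Greenspan, H. P. 1969 *J. Fluid Mech.* **36**, 257–264.
- Ju, Q. & Mu, P. 2019 *Z. Angew. Math. Phys.* **70**, 161.
- Lei, Z. & Lin, F. 2011 *Commun. Pure Appl. Math.* **64**, 1297–1304.
- Nash, J. 1958 *Am. J. Math.* **80**, 931–954.
- Schochet, S. 1994 *J. Differ. Equ.* **114**, 476–512.
- Stewartson, K. 1957 *J. Fluid Mech.* **3**, 17–26.
- Waleffe, F. 1993 *Phys. Fluids A* **5**, 677–685.
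- Wente, H. C. 1969 *J. Math. Anal. Appl.* **26**, 318–344.
- Whitehead, J. P., Haut, T. & Wingate, B. A. 2018 *Theor. Comput. Fluid Dyn.* **32**, 713–732.
- Whitehead, J. P. & Wingate, B. A. 2014 *J. Fluid Mech.* **757**, 155–178.
- Wingate, B. A., Embid, P., Holmes-Cerfon, M. & Taylor, M. A. 2011 *J. Fluid Mech.* **676**, 546–571.
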